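\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\ka}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\ah}{\mathfrak a}
\newcommand{\te}{\mathfrak t}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\md}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
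\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Slice representations and the classification of complex Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
We work over the complex numbers. Let $G$ be a connected reductive algebraic group and $H$ a connected reductive subgroup. Regard $G$ as a real Lie group and write $\Irr G$ for the set of its irreducible Casselman--Wallach representations. For $\pi\in\Irr G$ and a continuous character $\psi:H\to\CC^\times$, put $m(\pi,\psi)=\dim\Hom_H(\pi,\psi)$. One calls $(G,H)$ a {\it Gelfand pair\/} if
\begin{equation}\label{gp}
m(\pi,1)\le 1\quad\text{for all }\ \pi\in\Irr G .
\end{equation}
Our aim is to determine which pairs have this property.

If only finite-dimensional holomorphic $\pi$ are allowed, then the answer is classical. By {\sc Vinberg} and {\sc Kimelfeld}~\cite{VK}, the inequality holds precisely when $H$ is spherical. Such subgroups were listed by {\sc Kr\"amer}, {\sc Mikityuk} and {\sc Brion}~\cite{Kr,Mik,Br}. Their lists consist of the {\it strictly indecomposable\/} pairs, i.e., those with $\g$ semisimple and $(\g,[\h,\h])$ not a direct sum of two smaller pairs.

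For arbitrary $\pi$, the known results concern particular families. {\sc Van Dijk}~\cite{vD} conjectured multiplicity one for unitary $\pi$ and symmetric $H$. After the work of {\sc Aizenbud--Gourevitch}~\cite{AG} and {\sc Rubio}~\cite{Ru}, the symmetric case was settled this year by {\sc Li, Xiao} and {\sc Yu}~\cite{LXY}; see also {\sc Ge}~\cite{Ge1}. The pairs $(GL_{n+1}\times GL_n,GL_n)$ and $(SO_{n+1}\times SO_n,SO_n)$ are Gelfand pairs by \cite{AG2,SZ2}, and spin groups are treated in \cite{EKM}. For $(GL_{2n},GL_n\times GL_n)$, all but countably many $\psi$ are handled in \cite{CS}. Some further pairs are studied for tempered $\pi$ in \cite{WZ}, and over non-Archimedean fields in \cite{Ge2}. As far as we know, the classification was open even for simple $G$.

Our method has a parallel in the paper of {\sc Panyushev} and {\sc Yakimova} on the index~\cite{PY}. They attach to each point $v$ of a $\gt q$-module $V$ the module $V/\gt q{\cdot}v$ over the stabiliser, and ask whether special points behave like generic ones. Luna's theorem passes this question to slice representations, and a degeneration passes it to nilpotent points \cite[Sect.\,2]{PY}. We take two similar steps, the first for the sign of an involution and the second for a dimension count. The duals of all the normal modules form one scheme, the zero fibre of the moment map. In Sections~\ref{red} and \ref{gk} we show that a spherical pair is a Gelfand pair whenever the invariants of this scheme, for the action $(H\times H:G)$, form a domain. The analytic input is a Gaussian argument of the kind used in \cite{LXY}.

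Sections~\ref{borel}--\ref{herm} contain the affirmative results. In Section~\ref{ohne} we construct unitary representations of multiplicity at least two for all the other pairs of Kr\"amer, Mikityuk and Brion. The outcome is as follows.

\begin{thm}\label{main}
Let $G$ be semisimple, and let $(\g,\h)$ be a direct sum of strictly indecomposable pairs. The following conditions are equivalent:
\begin{itemize}
\item[\sf(a)] $(G,H)$ is a Gelfand pair;
\item[\sf(b)] $m(\pi,\psi)\le1$ for all $\pi\in\Irr G$ and all continuous characters $\psi$ of $H$;
\item[\sf(c)] each summand has the form $(\gt s,\gt s)$, or is symmetric, or is one of the pairs
\[
\begin{array}{llll}
{\sf(I)}&(\gt{sl}_{n+1}\oplus\gt{sl}_n,\ \gt{gl}_n),\ n\ge2;&
{\sf(II)}&(\gt{so}_{n+1}\oplus\gt{so}_n,\ \gt{so}_n),\ n\ge3;\\
{\sf(III)}&(\gt{sp}_6\oplus\gt{sp}_4,\ \gt{sp}_2\oplus\gt{sp}_4);&
{\sf(IV)}&(\gt{sl}_{n+2}\oplus\gt{sl}_2,\ \gt{gl}_n\oplus\gt{sl}_2),\ n\ge2;\\
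{\sf(V)}&(\gt{so}_7,\ \mathbf G_2);&
{\sf(VI)}&(\gt{sp}_{2n+2}\oplus\gt{sp}_2,\ \gt{sp}_{2n}\oplus\gt{sp}_2),\ n\ge1.
\end{array}
\]
\end{itemize}
If $H$ is spherical and {\sf(c)} fails, then \eqref{gp} fails for a unitary $\pi$.
\end{thm}

\noindent
For simple $G$ and $H\ne G$, this is a converse to van Dijk's conjecture: {\it the only non-symmetric Gelfand pair is\/} $(\gt{so}_7,\mathbf G_2)$. The hypothesis on $(\g,\h)$ is automatic if $\g$ is simple, or $\h$ is semisimple, or $\h$ is its own normaliser. Hence the theorem determines every Gelfand pair up to the centre of $H$. We do not classify the centres embedded diagonally in several summands. Example~\ref{mixed} shows that these do give further Gelfand pairs.

\section{The reduction of an action}\label{red}

\noindent
Let $K$ be a reductive group, possibly disconnected, acting on a smooth affine variety $Y$. The stabiliser $K_y$ acts on $N_y=T_yY/\ka{\cdot}y$. If $K{\cdot}y$ is closed, then $(K_y:N_y)$ is a {\it slice representation}. The spaces $N_y^*$ make up the zero fibre of the moment map $\mu:T^*Y\to\ka^*$. We need this fibre as a scheme, so we set
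\[
\cM(Y)=\CC[T^*Y]/(\mu^*\ka)=\mathrm{Sym}_{\CC[Y]}\bigl(\mathrm{Vect}(Y)/\CC[Y]{\cdot}\ka\bigr),\qquad \cR(K:Y)=\cM(Y)^K .
\]
The Poisson algebra $\cR(K:Y)$ is the {\it reduction\/} of the action. It has three standard properties.
\begin{itemize}
\item[(R1)] If $Y=K\ast_LS$, then $\Spec\cM(Y)=K\ast_L\Spec\cM(S)$. Hence $\cR(K:Y)=\cR(L:S)$.
\item[(R2)] If a normal subgroup $K_1$ acts freely, then $\cR(K:Y)=\cR(K/K_1:Y/K_1)$.
\item[(R3)] If $Y\to U=Y\md K$ is smooth and its fibres are orbits, then $\cR(K:Y)=\CC[T^*U]$.
\end{itemize}
A {\it distribution\/} on $Y$ will always mean a continuous functional on the Schwartz space of the real manifold $Y$. Fix a character $\chi:K\to\{\pm1\}$, and call the $\chi$-semi-invariants {\it odd}.

\begin{df}
The action $(K:Y)$ has {\it even reduction\/} ({\it ER}, for short) if $\cM(Y)$ has no nonzero odd elements.
\end{df}

\noindent
For $\chi\ne1$, this means that $K$ acts trivially on $\cR(\ker\chi:Y)$. The idea of the next lemma, to reach the moment map by means of Gaussians, is taken from \cite{LXY}.

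\begin{lm}\label{gauss}
If a $K$-module $V$ has ER, then every odd distribution on $V$ is zero.
\end{lm}
\begin{proof}
Choose a maximal compact subgroup $K_c$ and a $K_c$-invariant Hermitian product on $V$. It identifies the polynomials in $v,\bar v$ with $\CC[V\oplus V^*]$, equivariantly for $K_c$. The functions $\langle av,v\rangle$, $a\in i\ka_c$, then span $\mu^*\ka$.

Let $T\ne0$ be odd, and put $\ell(f)=T(fe^{-|v|^2})$ for polynomials $f$. These test functions are dense in the Schwartz space. So there is a least $d$ such that $\ell$ is nonzero in degree $d$. For $a\in i\ka_c$, the corresponding real vector field $\xi_a$ satisfies
\[
\xi_a(fe^{-|v|^2})=\bigl(\xi_af-2\langle av,v\rangle f\bigr)e^{-|v|^2}.
\]
Since $T$ is $K^\circ$-invariant, $2\ell(\langle av,v\rangle f)=\ell(\xi_af)$. The right-hand side vanishes if $\deg f=d-2$. Thus $\ell$ gives a nonzero functional on $\cM(V)_d$ which transforms by $\chi$ under $K_c$. Hence $\chi$ occurs in $\cM(V)$, a contradiction.
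\end{proof}

\begin{prop}\label{slice}
If $(K:Y)$ has ER, then so does each of its slice representations.
\end{prop}
\begin{proof}
Let $K{\cdot}y$ be closed, $L=K_y$ and $N=N_y$. By \cite{Lu2}, there is a smooth affine $L$-variety $S\ni y$ with strongly \'etale morphisms $K\ast_LS\to Y$ and $S\to N$, the latter taking $y$ to $0$. For any strongly \'etale $K$-morphism $Y'\to Y$ we have
\[
\cM(Y')=\CC[Y']\otimes_{\CC[Y]}\cM(Y)=\CC[Y']^K\otimes_{\CC[Y]^K}\cM(Y).
\]
Hence $K\ast_LS$ has ER, and so does $(L:S)$ by (R1). Let $M$ be the odd part of $\cM(N)$. The same formula gives $\CC[S]^L\otimes_{\CC[N]^L}M=0$. Evaluating at $y$, we get $M=\CC[N]^L_+{\cdot}M$. As $M$ is non-negatively graded, $M=0$.
\end{proof}

\noindent
We use Harish-Chandra descent in the following form.

\begin{thm}[{\cite[\S\S\,3.1--3.2]{AG}}]\label{descent}
Let $\Psi$ be a continuous character of $K$. There are no nonzero $\Psi$-semi-invariant distributions on $Y$, provided that one of the following holds.
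\begin{itemize}
\item[\sf(i)] There are none on any slice representation.
\item[\sf(ii)] For each slice representation, write $N_y=N_y^{K_y}\oplus Q$. If there are none on the complement of the nullcone in $Q$, then there are none on $Q$.
\end{itemize}
\end{thm}

\noindent
Part (i), Proposition~\ref{slice} and Lemma~\ref{gauss} together give

\begin{cl}\label{crit}
If $(K:Y)$ has ER, then every odd distribution on $Y$ is zero.
\end{cl}

\section{Spherical pairs having GK}\label{gk}

\noindent
In this section $H$ is spherical in $G$, and $X=G/H$. A {\it Weyl involution\/} is an involutory automorphism that inverts a maximal torus. By \cite{AV}, there is a Weyl involution $c$ of $G$ which restricts to a Weyl involution of $H$. In particular, $\psi\circ c=\psi^{-1}$ for every character $\psi$ of $H$.

\begin{df}
The triple $(G,H,\psi)$ has the {\it Gelfand--Kazhdan property\/} ({\it GK}, for short) if some anti-automorphism of $G$ fixes every distribution $T$ on $G$ such that $T(h_1gh_2)=\psi(h_1h_2)T(g)$ for all $h_1,h_2\in H$.
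\end{df}

\noindent
Testing on functions $f_1\otimes f_2$, one sees that GK passes to direct products.

\begin{prop}\label{gkmo}
If $(G,H,\psi)$ has GK, then $m(\pi,\psi)\le1$ for all $\pi\in\Irr G$.
\end{prop}
\begin{proof}
By the Gelfand--Kazhdan criterion \cite[Theorem\,2.3]{SZ1}, GK implies $m(\pi,\psi)\,m(\pi^\vee,\psi^{-1})\le1$. For semisimple $g$, the element $c(g)$ is conjugate to $g^{-1}$. So $\pi\circ c$ and $\pi^\vee$ have the same character and are isomorphic. Therefore the two factors are equal.
\end{proof}

Put $\sigma(g)=c(g)^{-1}$. The group $(H\times H)\rtimes\langle\sigma\rangle$ acts on $G$, and we take for $\chi$ the character with kernel $H\times H$. By (R1) and (R2),
\[
\cR_X:=\cR(H\times H:G)=\cR(H:X)=\cR(G:X\times X).
\]
This algebra contains $\CC[G]^{H\times H}$. It also contains the image of $\CC[\g^*]^G=\CC[T^*G]^{G\times G}$.

\begin{thm}\label{domain}
The triple $(G,H,1)$ has GK in each of the following cases:
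\begin{itemize}
\item[\sf(i)] $\cR_X$ is a domain;
\item[\sf(ii)] $\cR_X$ is generated, as a Poisson algebra, by $\CC[G]^{H\times H}$ and the image of\/ $\CC[\g^*]^G$.
\end{itemize}
\end{thm}
\begin{proof}
By Corollary~\ref{crit}, it suffices to show that $\sigma$ acts trivially on $\cR_X$.

For a simple rational $G$-module $V$, the twist of $V$ by $c$ is $V^*$. So $\sigma$ preserves the summand $V^*\otimes V$ of $\CC[G]$. The $H\times H$-invariants in it, if any, are spanned by one function taking the value $1$ at the identity. Hence $\sigma$ fixes $\CC[G]^{H\times H}$. It also fixes $\CC[\g^*]^G$, because $-c$ is the identity on a Cartan subalgebra. Since $\sigma$ is a Poisson automorphism, (ii) follows.

Generic double cosets of reductive subgroups are closed \cite{Lu1}. So there is a nonzero $d\in\CC[G]^{H\times H}$ such that (R3) applies to $\{d\ne0\}$. Thus $\cR_X[d^{-1}]=\CC[T^*U]$, and $\sigma$ acts trivially on $U$. In case (i), $\cR_X$ embeds in this localisation.
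\end{proof}

\section{Pairs with $\dim G/H=\dim B$}\label{borel}

\noindent
Let $B$ be a Borel subgroup of $G$, and $d_1,\dots,d_l$ the degrees of the basic invariants of $G$, where $l=\rk\g$. Write $\h^\perp\subset\g^*$ for the annihilator of $\h$.

\begin{thm}\label{flat}
Suppose that $H$ is spherical, $\dim X=\dim B$, and $\CC[\h^\perp]^H$ is generated by homogeneous elements of degrees $d_1,\dots,d_l$. Then $\cR_X$ is a domain.
\end{thm}\begin{proof}
We prove that the scheme
\[
Z=\Spec\cM(G)=\{(g,\xi)\in G\times\h^\perp\mid g{\cdot}\xi\in\h^\perp\}
\]
is integral. It is cut out of $G\times\h^\perp$ by $\dim H$ equations. So each component has dimension at least $2\dim X=\dim G+l$.

Consider $\phi:Z\to\g^*\md G\simeq\CC^l$. By \cite[Theorem\,B]{AGM}, the set of points of $Z$ with nilpotent $\xi$ has dimension $\dim G$, for any spherical $H$. This set is $\phi^{-1}(0)$. Every component of $Z$ meets it, being stable under the dilations of $\xi$. By semicontinuity of the fibre dimension, every component has dimension $\dim G+l$ and dominates $\CC^l$. In particular, $Z$ is a complete intersection, hence Cohen--Macaulay.

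It also follows that the restriction $\CC[\g^*]^G\to\CC[\h^\perp]^H$ is injective. Comparing the Poincar\'e series, we see that it is bijective. Let $t\in\CC^l$ be generic, let $\mathcal O\subset\g^*$ be the corresponding regular semisimple orbit, and let $F$ be the fibre of $\h^\perp\to\CC^l$ over $t$. Then $F$ is smooth. It is connected, since it contains only one closed $H$-orbit.

The morphism $G\times\mathcal O\to\mathcal O\times\mathcal O$, $(g,\xi)\mapsto(\xi,g{\cdot}\xi)$, is smooth and its fibres are tori. Its base change to $F\times F$ is $\phi^{-1}(t)$. So the generic fibres of $\phi$ are smooth and connected. Hence $Z$ is irreducible and generically reduced. Being Cohen--Macaulay, it is reduced.
\end{proof}

\begin{ex}\label{ggp}
Let $(G,H)$ be $(GL_{n+1}\times GL_n,GL_n)$ or $(Spin_{n+1}\times Spin_n,Spin_n)$. Then $\h^\perp$ is $\gt{gl}_{n+1}$ or $\gt{so}_{n+1}$, and its dimension equals $\dim B$. It is classical that $\CC[\h^\perp]^H$ is freely generated by the basic invariants of the two factors of $G$. So the theorem applies.
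\end{ex}

\begin{ex}\label{gl4}
Let $(G,H)$ be $(GL_4\times GL_2,GL_2\times GL_2)$. Dividing both groups by their common central $\CC^\times$ changes neither $X$ nor $\cR_X$. After that, $\dim X=\dim B=12$ and the $d_i$ are $1,2,2,3,4$. We have $\h^\perp=\{(x,u,v)\}=\Mat_2^{\oplus3}$. The invariants are generated by the traces of $x,\,x^2,\,vu,\,xvu,\,(vu)^2$. Again the theorem applies.
\end{ex}

\begin{ex}\label{sp4}
Let $(G,H)=(Sp_{2n+4}\times Sp_4,\,Sp_{2n}\times Sp_4)$, so that $\h^\perp=\gt{sp}_4\oplus(\CC^{2n}\otimes\CC^4)$. The quotient of the second summand by $Sp_{2n}$ is given by a quadratic map to $\wedge^2\CC^4=\CC\oplus\CC^5\ni(t,v)$. This map is onto if $n\ge2$. If $n=1$, its image is the quadric $t^2=(v,v)$. The basic $SO_5$-invariants on $\gt{so}_5\oplus\CC^5=\gt{so}_6$ have bidegrees $(2,0)$, $(4,0)$, $(0,2)$, $(2,1)$, $(2,2)$.

Thus, for $n\ge2$, the algebra $\CC[\h^\perp]^H$ is free on generators of degrees $2,2,4,4,4,6$. For $n=1$, the generator $(v,v)$ is redundant. The remaining degrees $2,2,4,4,6$ are those of $G$, and $\dim X=\dim B=18$. So the theorem applies if $n=1$.
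\end{ex}

\section{The pair $(\gt{sl}_{n+2}\oplus\gt{sl}_2,\gt{gl}_n\oplus\gt{sl}_2)$ and two quadrics}\label{models}

\noindent
For $n\ge3$, the generic stabiliser in $\h^\perp$ is too large for Theorem~\ref{flat}. However, the reduction does not depend on $n$.

\begin{thm}\label{gln}
Let $(G,H)=(GL_{n+2}\times GL_2,\,GL_n\times GL_2)$ with $n\ge2$. Then $\cR_X$ is a domain.
\end{thm}
\begin{proof}
Put $N=n+2$. Then $X=\{(u,v)\in\Mat_{N,2}\times\Mat_{2,N}\mid vu=1\}$. Let $\xi\in\Mat_{2,N}$ and $\eta\in\Mat_{N,2}$ be the coordinates dual to $u$ and $v$. The conormal space of $X$ at $(u,v)$ consists of the pairs $(\xi,\eta)=(av,ua)$, $a\in\Mat_2$. The equation $\xi u=0$ defines a complement to it. Hence
\[
T^*X=\{(u,v,\xi,\eta)\mid vu=1,\ \xi u=0\},
\]
and the moment maps for $GL_N$ and $GL_2$ are $u\xi-\eta v$ and $v\eta-\xi u$.

For two copies of $T^*X$, form the $N\times8$ matrix $P$ with blocks $u_1,\eta_1,u_2,\eta_2$. Form also the $8\times N$ matrix $Q$ with blocks $\xi_1,-v_1,\xi_2,-v_2$. The moment map for $GL_N$ is then $PQ$. All the other equations of $\cM(X\times X)$ are affine-linear in the entries of $x=QP\in\Mat_8$, and they do not involve $N$. Denoting this set of equations by $J$, we obtain
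\[
\cR_X=\bigl(A_N/(J)\bigr)^{GL_2},\quad\text{where}\quad A_N=\bigl(\CC[P,Q]/(PQ)\bigr)^{GL_N}.
\]
By the first fundamental theorem, $A_N$ is a quotient of $A=\CC[\Mat_8]/(x^2,\tr x)$. The traces of all positive powers of $x$ vanish in $A$, so the characteristic polynomial of $x$ is $t^8$. By \cite{We}, the scheme defined by $x^2=0$ and $\det(t-x)=t^8$ is reduced. Thus $A$ is reduced.

A square-zero matrix $x$ has rank at most $4\le N$. It can therefore be written as $QP$ with $PQ=0$. Consequently $A_N=A$, and $\cR_X$ is the same for all $n\ge2$. For $n=2$, it is a domain by Example~\ref{gl4}.
\end{proof}

\begin{thm}\label{quadric}
Let $(G,H)$ be $(Spin_7,\mathbf G_2)$ or $(Sp_{2n+2}\times Sp_2,\,Sp_{2n}\times Sp_2)$. Then $(G,H,1)$ has GK.
\end{thm}
\begin{proof}
Here $X$ is the quadric $(x,x)=1$ in the orthogonal $G$-module $V=\CC^8$ or $V=\CC^{2n+2}\otimes\CC^2$. As an $H$-module,
\[
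V=\CC\oplus\CC^7\qquad\text{or}\qquad V=\CC\oplus\gt{sl}_2\oplus(\CC^{2n}\otimes\CC^2).
\]
Identify $T^*X$ with $\{(x,x')\in X\times V\mid x\perp x'\}$. Write $x_0,x_1,\dots$ for the components of $x$, where $x_0\in\CC$, and likewise for $x'$.

We claim that $\cR_X=\cR(H:X)$ is generated by $x_0$, $x_0'$ and the products $(x_j,x_j)$, $(x_j,x'_j)$, $(x'_j,x'_j)$. For $\mathbf G_2$, this holds because the invariants of two vectors in $\CC^7$ are generated by inner products \cite{Sch}. In the other case, the $Sp_{2n}$-invariants of $x_2,x'_2$ are generated by
\[
\wedge^2(\CC^2\oplus\CC^2)=\CC^3\oplus\gt{sl}_2 .
\]
The first summand gives the three inner products. The second gives the $Sp_2$-moment map of $(x_2,x_2')$, which equals a multiple of $[x_1,x_1']$ in $\cM(X)$. Finally, the $SO_3$-invariants of $x_1,x_1'$ are generated by inner products. This proves the claim.

The function $E=(x',x')$ is $G$-invariant, so it comes from an $H$-invariant quadratic form on $\h^\perp$. The module $\h^\perp$ is either $\CC^7$ or $\gt{sl}_2\oplus(\CC^{2n}\otimes\CC^2)$. In both cases, the Killing forms of the simple ideals of $\g$ restrict to a basis of the invariant quadratic forms. So $E$ lies in the image of $\CC[\g^*]^G$.

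Up to a constant factor, $\{E,\cdot\}$ is the geodesic flow $\partial$, given by $\partial x=x'$ and $\partial x'=-Ex$. Now
\[
x_0'=\partial x_0,\qquad 2(x_j,x_j')=\partial(x_j,x_j),\qquad (x_j',x_j')=\partial(x_j,x_j')+E{\cdot}(x_j,x_j).
\]
Hence Theorem~\ref{domain}(ii) applies.
\end{proof}

\section{Symmetric pairs with a character}\label{herm}

\noindent
Let $\theta$ be an involution of a possibly disconnected reductive group $L$. Put $K=L^\theta$, and let $\el=\ka\oplus\p$ be the corresponding $\ZZ_2$-grading. Write $\p=\p^K\oplus Q$.

Following \cite[\S\,7.4]{AG}, call $g\in L$ {\it admissible\/} if $\Ad g$ commutes with $\theta$, preserves each closed $K$-orbit in $\p$, and has square acting on $\p$ as an element of $K$. The pair $(L,K)$ is {\it regular\/} if the following holds for every admissible $g$. If $\Ad g$ fixes all $K$-invariant distributions on the complement of the nullcone in $Q$, then it fixes all those on $Q$.

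\begin{thm}[Li--Xiao--Yu \cite{LXY}]\label{lxy}
Every complex symmetric pair, connected or not, is regular. If $L$ is connected, then all $K\times K$-invariant distributions on $L$ are fixed by $g\mapsto\theta(g)^{-1}$.
\end{thm}

\noindent
This gives GK for the trivial character. For the other characters, we need two lemmas on isotropy representations.

\begin{lm}\label{linear}
Let $L$ be semisimple and simply connected, so that $K$ is connected. Let $\tau$ be an automorphism of\/ $\el$ with $\tau^2=1$ which commutes with $\theta$ and fixes a Cartan subspace $\ah\subset\p$ pointwise. Then $\tau$ fixes every $K$-invariant distribution on $\p$.
\end{lm}
\begin{proof}
Closed orbits in $\p$ meet $\ah$. So the slice representations of $(K\rtimes\ZZ_2:\p)$ are $(K_x\rtimes\ZZ_2:\p_x)$ with $x\in\ah$. Form the group $L_x\rtimes\ZZ_4$, where a generator $g$ of $\ZZ_4$ acts by $\tau$. Extend $\theta$ to it by $\theta(g)=g^{-1}$. The fixed subgroup is $K_x\times\langle g^2\rangle$, and $g$ is admissible. The regularity of this pair is exactly condition (ii) of Theorem~\ref{descent} for the sign character.
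\end{proof}

\noindent
The next proof uses the device of {\sc Gan} and {\sc Ginzburg}~\cite{GG}: adding a vector makes the moment fibre a complete intersection.

\begin{lm}\label{kron}
Let $K=GL_n\times GL_n$ act on $V=\Mat_n\oplus\Mat_n$ by $(x,y)\mapsto(k_1xk_2^{-1},k_2yk_1^{-1})$. Then every $SL_n\times SL_n$-invariant distribution on $V$ is fixed by $\tau_0:(x,y)\mapsto(x^t,y^t)$.
\end{lm}
\begin{proof}
The group $S=\{\det k_1=\det k_2\}$ has the same image in $GL(V)$ as $SL_n\times SL_n$. By Lemma~\ref{gauss}, it is enough to show that $\tau_0$ acts trivially on $\cR(S:V)$.

Put $V'=V\oplus\CC^n$, with $k_1$ acting on $\CC^n$. Let $p_1,\dots,p_n$ be the coefficients of the characteristic polynomial of $xy$. Their zero set in $V'$ consists of finitely many $K$-orbits. Indeed, there $(x,y)$ is a nilpotent odd operator $e$ on $\CC^n\oplus\CC^n$, which splits into graded Jordan blocks. In a block with homogeneous cyclic vector $w$, the component of the added vector is $0$ or $q(e^2)e^jw$ with $q(0)\ne0$. The automorphism $q(e^2)^{-1}$ of the block takes it to $e^jw$.

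Therefore the common zero set in $T^*V'$ of $\mu^*\ka$ and the $p_i$ is a finite union of conormal bundles. Its codimension $2n^2+n$ equals the number of equations. So these homogeneous equations form a regular sequence. It follows that $\cR(S:V')$ is torsion-free over $\CC[p_1,\dots,p_n]$.

Restriction to $T^*V$ gives a surjection $r:\cR(S:V')\to\cR(S:V)$. Let $d$ be the product of the determinant and the discriminant of $xy$. On $V_d=\{d\ne0\}$, all stabilisers in $S$ are conjugate to $D=\{(t,t)\mid t\text{ diagonal}\}$. Put $U=V_d\md S$. By \cite{Lu2}, \'etale locally over $U$ we have
\[
V_d=U\times S/D\qquad\text{and}\qquad V'_d=S\ast_D(U\times\CC^n).
\]
Since $\cR(D:\CC^n)=\CC$, property (R1) shows that $r$ becomes bijective when $d$ is inverted. As $\cR(S:V')$ has no $d$-torsion, $r$ itself is bijective. Hence $\cR(S:V)$ embeds in $\cR(S:V_d)=\CC[T^*U]$. Finally, $\tau_0$ acts trivially on $U$, because each $S$-orbit in $V_d$ contains a pair of diagonal matrices.
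\end{proof}

\begin{thm}\label{twist}
Let $G$ be simple and simply connected, and let $H=G^\theta$ have a one-dimensional centre. Then $(G,H,\psi)$ has GK for every $\psi$.
\end{thm}
\begin{proof}
Write $\g=\h\oplus\p$. Take a maximal torus of $G$ lying in $H$, a Chevalley basis, and the Weyl involution with $c(e_\alpha)=-e_{-\alpha}$. It commutes with $\theta$. There is a Cartan subspace $\ah\subset\p$ spanned by vectors $e_\gamma+e_{-\gamma}$ with strongly orthogonal $\gamma$. So $\sigma(g)=c(g)^{-1}$ fixes $A=\exp\ah$ pointwise.

Let $(h_1,h_2)$ act by $g\mapsto h_1gh_2^{-1}$. Define a character of $(H\times H)\rtimes\langle\sigma\rangle$ by
\[
\Psi(h_1,h_2)=\psi(h_1)\psi(h_2)^{-1},\qquad \Psi(\sigma)=-1.
\]
Since $\psi$ is arbitrary, it suffices to verify Theorem~\ref{descent}(i) for $\Psi$.

Every closed double coset contains some $a\in A$ \cite{Ri}. Its stabiliser is generated by $\sigma$ and the centraliser $H_a$ of $a^2$ in $H$, embedded by $h\mapsto(h,a^{-1}ha)$. Let $\el$ be the centraliser of $a^2$ in $\g$. The map $x\mapsto\exp(x)a$ identifies the slice with $\el\cap\p$. On it, $\sigma$ acts by
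\[
\tau=\Ad(a)\circ c\circ\theta .
\]
This is an automorphism of $\el$ with $\tau^2=1$. It commutes with $\theta$ and fixes $\ah$ pointwise. The restriction of $\Psi$ to $H_a$ is $\psi_a(h)=\psi(h)\psi(a^{-1}ha)^{-1}$. We must show that $\tau$ fixes all $\psi_a$-semi-invariant distributions on $\el\cap\p$.

Decompose $\el$ into its centre and minimal $\theta$-stable semisimple ideals $\el_i=\ka_i\oplus\p_i$. The central part of $\el\cap\p$ lies in $\ah$. If $\p_i\ne0$, then $\ah_i=\ah\cap\p_i\ne0$, so $\tau$ preserves $\el_i$. Let $K_i\subset H_a$ be the connected subgroup with Lie algebra $\ka_i$. Testing on decomposable functions, we reduce to a $(K_i,\psi_a)$-semi-invariant distribution $T$ on one $\p_i$. If $\psi_a$ is trivial on $K_i$, then Lemma~\ref{linear} applies.

Suppose that $\psi_a$ is nontrivial on $K_i$. Then $\el_i$ is simple, and $\ka_i$ is the centraliser of a minuscule coweight $z$. Let $\omega:H\to H/[H,H]\simeq\CC^\times$ be the projection, and put $\omega_a(h)=\omega(h)\omega(a^{-1}ha)^{-1}$. As $\psi_a$ factors through $\omega_a$, we have $d\omega_a(z)\ne0$. On $H_a$ we have $\tau(h)=c(a^{-1}ha)$, whence $\omega_a\circ\tau=\omega_a$. Therefore $\tau(z)=z$.

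Note also that any $k\in K_i$ centralising $\ah_i$ centralises $\ah$. Then $\psi_a(k)=1$, so $k$ fixes $T$. There are now two cases.

$\bullet$ \ Let $\tau$ be inner on $\el_i$. The centraliser of $z$ in the adjoint group is connected. So $\tau=\Ad k$ with $k$ as above, and we are done.

$\bullet$ \ Let $\tau$ be outer. Then a nontrivial diagram automorphism fixes the node of $z$. Thus $(\el_i,[\ka_i,\ka_i])$ is either $(\gt{sl}_{2n},\gt{sl}_n\oplus\gt{sl}_n)$, or $(\gt{so}_{q+2},\gt{so}_q)$ with $q\ge6$ even. In the first case, take the outer automorphism acting on $\p_i$ as $\tau_0$ of Lemma~\ref{kron}. In the second, $\p_i=\CC^q\oplus\CC^q$, and we take for $\tau_0$ a reflection in $O_q$.

In both cases, $\tau_0$ fixes all $[K_i,K_i]$-invariant distributions. For the reflection this follows from Lemma~\ref{gauss}, since the $SO_q$-invariants of four vectors are $O_q$-invariant. Moreover, $\tau_0$ fixes $z$ and fixes a Cartan subspace pointwise. After conjugating $\tau_0$ by $K_i$, we may assume that this subspace is $\ah_i$. Then $\tau=\tau_0\circ\Ad k$ with $k\in K_i$ centralising $\ah_i$. Both factors fix $T$.
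\end{proof}

\section{Spherical pairs without multiplicity one}\label{ohne}

\noindent
By \cite{Kr,Mik,Br} (see also \cite[\S\,10]{Ti}), a strictly indecomposable spherical pair is of one of three kinds. It occurs in Theorem~\ref{main}(c), or it occurs in the table below, or it is obtained from one of these by deleting the one-dimensional centre $\te_1$ of $\h$.

\begin{center}
\begin{tabular}{r|l|l|l}
 &$\g$&$\h$&\\ \hline
1&$\gt{sl}_{2n+1}$&$\gt{sp}_{2n}\oplus\te_1$&$n\ge2$\\
2&$\gt{so}_{2n+1}$&$\gt{gl}_n$&$n\ge2$\\
3&$\gt{so}_{10}$&$\gt{spin}_7\oplus\te_1$&\\
4&$\gt{so}_9$&$\gt{spin}_7$&\\
5&$\gt{so}_8$&$\mathbf G_2$&\\
6&$\gt{sp}_{2m+2}$&$\gt{sp}_{2m}\oplus\te_1$&$m\ge1$\\
7&$\gt{sp}_{2m+2}\oplus\gt{sl}_{n+2}$&$\gt{sp}_{2m}\oplus\gt{sp}_2\oplus\gt{gl}_n$&$m,n\ge1$\\
8&$\gt{sp}_{2m+2}\oplus\gt{sp}_{2n+2}$&$\gt{sp}_{2m}\oplus\gt{sp}_2\oplus\gt{sp}_{2n}$&$m,n\ge1$\\
9&$\gt{sp}_{2m+2}\oplus\gt{sp}_{2n+2}\oplus\gt{sp}_{2l+2}$&$\gt{sp}_{2m}\oplus\gt{sp}_{2n}\oplus\gt{sp}_{2l}\oplus\gt{sp}_2$&$m\ge1$; $n,l\ge0$\\
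10&$\gt{sp}_{2m+2}\oplus\gt{sp}_4\oplus\gt{sp}_{2n+2}$&$\gt{sp}_{2m}\oplus\gt{sp}_2\oplus\gt{sp}_2\oplus\gt{sp}_{2n}$&$m\ge1$; $n\ge0$\\
11&$\gt{sp}_{2n+4}\oplus\gt{sp}_4$&$\gt{sp}_{2n}\oplus\gt{sp}_4$&$n\ge2$\\
12&$\mathbf G_2$&$\gt{sl}_3$&
\end{tabular}
\end{center}

\noindent
Call a pair {\it bad\/} if $m(\pi,1)\ge2$ for some unitary $\pi\in\Irr G$ that is trivial on the centre of $G$. This depends only on $(\g,\h)$, so we take $G$ simply connected. We show that all pairs of the second and third kinds are bad.

Our main tool is to realise one representation as an induced representation in two ways. For generic unramified representations of $p$-adic groups, this source of multiplicities was analysed by {\sc Sakellaridis}~\cite{Sa}. We shall also need special parameters and larger parabolic subgroups.

Let $P$ be a parabolic subgroup containing the negative Borel subgroup $B^-$, with standard Levi subgroup $L$. For $\lambda\in X^*(P)\otimes\CC$, put
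\[
I_P(\lambda)=\{F\in C^\infty(G)\mid F(pg)=|\lambda(p)|^2F(g)\text{ for }p\in P\}.
\]
We call $x=\lambda+\rho$ the {\it parameter}. The representation $I_P(\lambda)$ is trivial on the centre, and it is unitary if $x-\rho_L$ is purely imaginary. It has a vector $F_0$, unique up to a scalar, fixed by a maximal compact subgroup.

\begin{lm}\label{irr}
Suppose that $\langle x,\alpha^\vee\rangle\notin\ZZ\setminus\{0\}$ for all roots $\alpha$ outside $L$. Then $I_P(\lambda)$ is irreducible, and it depends only on the orbit of $x$ under the Weyl group $W$.
\end{lm}
\begin{proof}
Let $w_L$ be the longest element of the Weyl group of $L$. Then $I_P(\lambda)$ is a quotient of the principal series with parameter $w_Lx$. No positive coroot takes a positive integer value on $w_Lx$. By the criterion of \cite{Ko}, $F_0$ is therefore cyclic. The contragredient has parameter $-w_Lx$, so the same applies to it. Hence $I_P(\lambda)$ is irreducible. Finally, an irreducible representation having such a fixed vector is determined by its infinitesimal character.
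\end{proof}

\noindent
Call $x$ {\it good\/} if $x-\rho_L$ is purely imaginary and is annihilated by no coroot outside $L$. In this case $I_P(\lambda)$ is unitary and irreducible.

\begin{ex}\label{nonsat}
Suppose that $\h$ is semisimple and has a nonzero centraliser. Then $H\subset[L,L]$ for a proper Levi subgroup $L$. Take a good parameter, and let $\eta$ be the corresponding unitary character of $L$. By Lemma~\ref{irr}, unitary induction of $\eta$ from $P$ and from the opposite parabolic subgroup gives the same $\pi$. In the two models, evaluation at $1$ gives two $H$-invariant functionals. Under $L$ they transform by $\eta\delta_P^{1/2}$ and $\eta\delta_P^{-1/2}$, where $\delta_P\ne1$ is the modular character. So they are independent. Hence all pairs of the third kind are bad.
\end{ex}

Now let $H$ be spherical, and let $\Lambda$ be the monoid of dominant weights with $V(\lambda)^H\ne0$. Write $\ah_P$ for the complex span of $\Lambda\cap X^*(P)$. An element $u\in U(\g)^H$ acts on the line $V(\lambda)^H$ by a scalar $\gamma_u(\lambda)$. The map $u\mapsto\gamma_u$ is the Harish-Chandra homomorphism of {\sc Knop}~\cite{Kn}.

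\begin{prop}\label{two}
\begin{itemize}
\item[\sf(i)] The function $\gamma_u$ extends to a polynomial on $\ah_P$ of degree at most $\deg u$.
\item[\sf(ii)] For each $\lambda\in\ah_P$, there is a nonzero $H$-invariant functional on $I_P(\lambda)^\vee$ on which every $u\in U(\g)^H$ acts by $\gamma_u(\lambda)$. Here $U(\g)$ acts by holomorphic derivatives.
\item[\sf(iii)] Suppose that $\lambda,\lambda'\in\ah_P$ have good $W$-conjugate parameters, and that $\gamma_u(\lambda)\ne\gamma_u(\lambda')$ for some $u$. Then the pair is bad.
\end{itemize}
\end{prop}
\begin{proof}
For $\lambda\in\Lambda$, let $f_\lambda\in\CC[G]$ be a nonzero function with $f_\lambda(bgh)=\lambda(b)f_\lambda(g)$ for $b\in B^-$, $h\in H$. Choose a basis $\omega_1,\dots,\omega_r$ of $\ah_P$ in $\Lambda$. Consider the multivalued function $f^s=\prod f_{\omega_i}^{s_i}$.

The ratio $(uf^s)/f^s$ is a polynomial in $s$ of degree at most $\deg u$. Its coefficients are $B^-\times H$-invariant rational functions, hence constants. If $\lambda=\sum s_i\omega_i$ lies in $\Lambda$, then $f^s$ is locally proportional to $f_\lambda$. This proves (i).

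For $\mathrm{Re}\,s_i\gg0$, the function $F_s=\prod|f_{\omega_i}|^{2s_i}$ satisfies
\[
F_s(pgh)=|\lambda(p)|^2F_s(g)\qquad\text{and}\qquad uF_s=\gamma_u(\lambda)F_s .
\]
It extends to a meromorphic family of generalised functions \cite{At}. Restrict the family to a generic line through a given point $s$, and take the leading Laurent coefficient at that point. It is nonzero and satisfies the same equations. Such a generalised function is a continuous functional on $I_P(\lambda)^\vee$, which proves (ii).

In (iii), we obtain two eigenvectors with different eigenvalues in the same space $\Hom_H(\pi,\CC)$.
\end{proof}

To compute some $\gamma_u$, take a connected reductive subgroup $K$ with $H\subset K\subset G$. The line $V(\lambda)^H$ lies in one simple $K$-submodule. Denote its highest weight by $\nu(\lambda)$.

The map $\nu$ is additive. Indeed, the Cartan product of two nonzero vectors is nonzero. Moreover, multiplication in the domain $\CC[G]$ does not kill the product of two highest vectors. So $f_\lambda f_{\lambda'}$ has a nonzero component of type $\nu(\lambda)+\nu(\lambda')$. Thus $\nu$ extends linearly to $\ah_P$. The Casimir element of $\ka$, shifted by a constant, gives the polynomial
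\[
\gamma=|\nu(\lambda)+\rho_K|^2 ,
\]
where $|\cdot|^2$ denotes the invariant complex quadratic form. Below we use the standard coordinates for weights, and $\varpi_i$ are the fundamental weights.

\begin{ex}[Nos.\,1 and 2]\label{e12}
Take $\ka=\gt{gl}_{2n}$ and $\ka=\gt{so}_{2n}$, respectively. A $K$-type with an $H$-fixed vector has $\nu_{2j-1}=\nu_{2j}$. By the interlacing rule, both coordinates equal $\lambda_{2j}$. Hence $\gamma=2\sum_jx_{2j}^2+\mathrm{const}$. Let $P=B^-$.

In no.\,2, $\ah_P$ is the whole weight space. We take any good $x$ and interchange $x_1$ and $x_2$.

In no.\,1, $\ah_P$ is given by $\sum\lambda_{2j}=\sum\lambda_{2j+1}=0$, and it contains $\rho$. Take a good $x\in\ah_P$ beginning with $(s,t,-s,-t)$, and interchange $s$ and $t$. This changes $\gamma$ by $4(s^2-t^2)\ne0$.
\end{ex}

\begin{ex}[Nos.\,3--5]\label{e345}
Take $\ka=\gt{so}_8\oplus\te_1$, $\gt{so}_8$ and $\gt{so}_7$, respectively. We use the following elements of $\Lambda$.
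\begin{itemize}
\item In no.\,3, the centre $\te_1\subset\wedge^2\CC^{10}$ gives $\lambda=(1,1,0,0,0)$ with $\nu=0$. The Cayley form in $\wedge^4\CC^8$ gives $\lambda=(1,1,1,1,0)$ with $\nu=(1,1,1,1)$.
\item In no.\,4, the spinor module gives $\lambda=\nu=\frac12(1,1,1,1)$.
\item In no.\,5, the half-spinor modules give $\lambda=\frac12(1,1,1,\pm1)$ with $\nu=\frac12(1,1,1)$.
\end{itemize}
Let $P$ be the largest parabolic subgroup to which these weights extend. We obtain the following data.
\[
\begin{array}{c|c|c|c}
\text{no.}&x&\nu+\rho_K&\gamma\\ \hline
3&(s+\frac12,s-\frac12,t+\frac12,t-\frac12,0)&(t+\frac32,t+\frac12,t-\frac12,t-\frac32)&4t^2+5\\[2pt]
4&(t+\frac32,t+\frac12,t-\frac12,t-\frac32)&(t+1,t,t-1,t-2)&4t^2-4t+6\\[2pt]
5&(t+1,t,t-1,s)&(t+\frac12,t-\frac12,t-\frac32)&3t^2-3t+\frac{11}4
\end{array}
\]
For generic imaginary $s,t$, the parameter $x$ is good. Interchange $s$ and $t$ in no.\,3, and change their signs in nos.\,4 and 5. This preserves $Wx$ and changes $\gamma$.
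\end{ex}

\begin{ex}[Nos.\,6--10]\label{esp}
For $\gt{sp}_{2m+2}$, the $\gt{sp}_{2m}$-invariants in $V(\lambda_1,\lambda_2,0,\dots,0)$ form the simple $\gt{sp}_2$-module of highest weight $\lambda_1-\lambda_2$. So the Casimir element of this $\gt{sp}_2$ gives $\gamma=(x_1-x_2)^2$. Marking the other simple ideals of $\g$ by primes, we find the following elements of $\Lambda$:
\[
\begin{array}{rl}
6:&2\varpi_1,\ \varpi_2;\\
7:&\varpi_2,\ \varpi_1'+\varpi_{n+1}',\ 2\varpi_1+\varpi_1'+\varpi_{n+1}';\\
8:&\varpi_2,\ \varpi_2',\ \varpi_1+\varpi_1';\\
9:&\varpi_2,\ \varpi_2',\ \varpi_2'',\ \varpi_1+\varpi_1',\ \varpi_1+\varpi_1'',\ \varpi_1'+\varpi_1'';\\
10:&\varpi_2,\ \varpi_2',\ \varpi_2'',\ \varpi_1+\varpi_1',\ \varpi_1'+\varpi_1'',\ \varpi_1+\varpi_2'+\varpi_1''.
\end{array}
\]
For an ideal $\gt{sp}_2$ of $\g$, the second fundamental weight is omitted. Choose $P$ as in the previous example. Then $\ah_P$ contains $\rho-\rho_L$.

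Except in no.\,8, it also contains $\varpi_1$ and $\varpi_2$. We take any good $x\in\rho+\ah_P$ and change the sign of $x_2$. In no.\,8, the only constraint is $x_1-x_2=x_1'-x_2'$. We take a good $x$ with $x_1'=x_1$ and $x_2'=x_2$, and change the signs of $x_2$ and $x_2'$. In all cases, $\gamma$ changes by $4x_1x_2\ne0$.
\end{ex}

\begin{ex}[No.\,11]\label{e11}
By the symplectic branching rule, $\Lambda$ lies in the span of $\varpi_1,\dots,\varpi_4,\varpi_1',\varpi_2'$. Let $P$ correspond to these six weights. The algebra $D=U(\g)^H/(U(\g)\h)^H$ acts faithfully on $\CC[X]$. So $u\mapsto\gamma_u$ embeds it in $\CC[\ah_P]$.

By Example~\ref{sp4}, $\mathrm{gr}\,D=\CC[\h^\perp]^H$ is free on generators of degrees $2,2,4,4,4,6$. Hence $\dim\ah_P=6$, and the $\gamma_u$ with $\deg u\le4$ span a space of dimension $9$.

The subgroup $W(\mathbf C_4)\times W(\mathbf C_2)$ of $W$ acts on $\rho+\ah_P$. Its invariants have degrees $2,4,6,8,2,4$, so those of degree at most $4$ span a space of dimension $8$. Therefore some $\gamma_u$ is not invariant. Good parameters are Zariski dense and stable under this subgroup. Thus Proposition~\ref{two}(iii) applies.
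\end{ex}

The last pair requires a different argument, at a singular parameter.

\begin{thm}\label{g2}
The pair $(\mathbf G_2,\gt{sl}_3)$ is bad.
\end{thm}
\begin{proof}
Let $\alpha$ and $\beta$ be the short and long simple roots, and put $\varpi=2\alpha+\beta$. Let $P$ have Levi root $\beta$. Then $I(k):=I_P(k\varpi)$ consists of the smooth functions on the nonzero isotropic vectors of $\CC^7$ such that $F(tv)=|t|^{2k}F(v)$. The group $SO_7$ also acts on it, and $I(k)^\vee=I(-5-k)$. We show that $I(-3)$ carries three independent $SL_3$-invariant functionals, but has length at most two.

Write $\CC^7=\CC^3\oplus\CC\oplus(\CC^3)^*$. The restriction of $F\in I(-3)$ to either isotropic summand is homogeneous of degree $-6$. So it can be integrated over $\mathbb P^2$. This gives nonzero $SL_3$-invariant functionals $\ell_+$ and $\ell_-$. Proposition~\ref{two}(ii), applied to $(\gt{so}_7,\gt{so}_6)$, gives a nonzero $SO_6$-invariant functional $\ell_0$. The element $\mathrm{diag}(t,1,t^{-1})\in SO_6$ multiplies $\ell_\pm$ by $|t|^{\mp6}$ and fixes $\ell_0$. Hence the three functionals are independent.

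Let $X(x,y)$ be the class, in the Grothendieck group, of the principal series with holomorphic parameter $x$ and antiholomorphic parameter $y$. Then $X(wx,wy)=X(x,y)$ for $w\in W$. The parameter of $I(-3)$ is $\rho-3\varpi=-\alpha$. Induction in stages gives
\[
[I(-3)]=X(-\alpha,-\alpha)-X(-\alpha,-\alpha-\beta)=X(\varpi,\varpi)-X(\varpi,-\alpha).
\]
Here we used that $W$ is transitive on the ordered pairs of short roots at angle $2\pi/3$.

Let $M(y)$ be the Verma module with highest weight $y-\rho$. As $\varpi$ is dominant, there is an exact functor $\Phi$ from its block of the category $\mathcal O$ to Harish-Chandra modules such that $[\Phi M(y)]=X(\varpi,y)$. It takes each simple module to a simple module or to zero \cite{BG}, \cite[Kap.\,6]{Ja2}. In rank two, Verma modules are multiplicity free \cite{Ja1}. So the chain
\[
M(\varpi)\supset M(\alpha+\beta)\supset M(\alpha)\supset M(-\alpha)
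\]
has simple quotients. The reflection $s_\beta$ fixes $\varpi$ and swaps $\alpha$ with $\alpha+\beta$. Thus $X(\varpi,\alpha+\beta)=X(\varpi,\alpha)$, and $\Phi$ kills the middle quotient. Hence $I(-3)$ has length at most two. One of its irreducible subquotients therefore has $m(\pi,1)\ge2$.

It remains to check unitarity. On the parameter of $I(k)$, the positive coroots outside $L$ take the values $k+1$, $k+2$, $k+3$, $k+4$ and $2k+5$. By Lemma~\ref{irr}, for $-3<k\le-5/2$ the representation $I(k)$ is irreducible and isomorphic to its Hermitian dual. It is unitary at $k=-5/2$, hence on the whole interval. The irreducible subquotients at the end of a complementary series are unitary \cite{Mil}.
\end{proof}

\section{The classification and open problems}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (b) implies (a).

Assume (a). Then $H$ is spherical by \cite{VK}. Suppose that some summand is not listed in (c). By Section~\ref{ohne}, that summand is bad. The corresponding representation is trivial on the centre, so it extends to $G$ with the other factors acting trivially. This contradicts (a). It also proves the last assertion of the theorem.

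Assume (c). For summands of types (I) and (IV), let $(G_i,H_i)$ be the products of general linear groups from Example~\ref{ggp} and Theorem~\ref{gln}. For the other summands, take $G_i$ simply connected and $H_i$ connected. We claim that $(G_i,H_i,\psi_i)$ has GK for every $\psi_i$.
\begin{itemize}
\item If $H_i=G_i$, the invariant distributions are constant.
\item For symmetric pairs, use Theorem~\ref{lxy} if $H_i$ is semisimple, and Theorem~\ref{twist} otherwise.
\item In types (II), (III), (V) and (VI), $H_i$ is semisimple, so $\psi_i=1$. Use Examples~\ref{ggp} and \ref{sp4} with Theorem~\ref{domain}, or Theorem~\ref{quadric}.
\item In types (I) and (IV), $\psi_i$ extends to a character of $G_i$, which is $\sigma$-invariant. Dividing by it, we may assume that $\psi_i=1$. Use Example~\ref{ggp} or Theorem~\ref{gln}, with Theorem~\ref{domain}.
\end{itemize}
By Proposition~\ref{gkmo}, condition (b) holds for $G^+=\prod G_i$ and $H^+=\prod H_i$.

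The derived group of $G^+$ is the simply connected cover of $G$. Lift $\pi\in\Irr G$ to it. Then extend $\pi$ to $G^+$ by extending the central character to the centre $Z^+$ of $G^+$. We have $H^+\subset H_1Z^+$, where $H_1$ is the connected subgroup with Lie algebra $\h$. Hence $\Hom_H(\pi,\psi)\subset\Hom_{H^+}(\pi,\psi^+)$ for some character $\psi^+$. This gives (b).
\end{proof}

\begin{rem}
Let $H$ be any connected reductive subgroup of a semisimple group $G$. The normaliser $\gt n$ of $\h$ is reductive and contains its own centraliser. Decompose $(\g,[\gt n,\gt n])$ into indecomposable summands. The projections of the centre of $\gt n$ to them centralise $\gt n$, so they lie in $\gt n$. Hence $(\g,\gt n)$ satisfies the hypothesis of Theorem~\ref{main}. If $(G,H)$ is a Gelfand pair, then $(\g,\gt n)$ is therefore as in (c). Moreover, $\h\supset[\gt n,\gt n]$, because $H$ is spherical.
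\end{rem}

The hypothesis of Theorem~\ref{main} cannot simply be dropped.

\begin{ex}\label{mixed}
Let $q\ge4$ and $G=SL_{q+1}\times SL_{q+1}$. Put
\[
H=\{(g_1,g_2)\in GL_q\times GL_q\mid\det g_2=(\det g_1)^3\}.
\]
We claim that $(G,H)$ is a Gelfand pair.

The weights of $SL_{q+1}/SL_q$ are $\lambda=i\varpi_1+j\varpi_q$. Their $q-1$ middle coordinates equal $(j-i)/(q+1)$. This is also the eigenvalue on $V(\lambda)^{SL_q}$ of a suitably normalised central element $z\in\gt{gl}_q$. Let $C(t)$ be the polynomial with coefficients in the centre of $U(\gt{sl}_{q+1})$ that acts on $V(\lambda)$ by $\prod_k(t-x_k)$. Then $C(z+r)\in U(\gt{sl}_{q+1})\gt{sl}_q$ for each of the $q-1$ middle coordinates $r$ of $\rho$.

On $E=\Hom_H(\pi,\CC)$, the polynomial $C$ becomes a scalar polynomial of degree $q+1$. The minimal polynomial of $z$ on $E$ divides each $C(t+r)$. Since $2(q-1)>q+1$, it has simple roots, and any two of them differ by $\pm1$ or $\pm2$. This applies to the elements $z_1,z_2$ of both factors. But $z_1=-3z_2$ on $E$, so both act by scalars. The same holds for the antiholomorphic action. Thus $GL_q\times GL_q$ acts on $E$ by a character, and $\dim E\le1$ by Theorem~\ref{main}(b).
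\end{ex}

\noindent
We have not been able to answer the following questions.
\begin{itemize}
\item[(Q1)] Let $(\g,\gt n)$ be as in Theorem~\ref{main}(c). Which subalgebras between $[\gt n,\gt n]$ and $\gt n$ give Gelfand pairs?
\item[(Q2)] What is the maximum of $m(\pi,1)$ for each pair in the table of Section~\ref{ohne}?
\item[(Q3)] Which of those pairs become Gelfand pairs when $H$ is replaced by its full, possibly disconnected, normaliser?
\item[(Q4)] Is $\cR_X$ a domain for every pair in Theorem~\ref{main}(c)? If so, this condition would characterise the list.
\end{itemize}

\end{document}
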